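\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def \To{\longrightarrow}
\def \gr{\operatorname{gr}}
\def \D{\Delta}
\def \e{\varepsilon}
\def \R{\mathcal{R}}
\def \p{\partial}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[COQUASITRIANGULAR POINTED HOPF ALGEBRAS]
{A DIRECT PROOF OF THE CLASSIFICATION OF FINITE-DIMENSIONAL
COQUASITRIANGULAR POINTED HOPF ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Liu described the connected finite-dimensional
coquasitriangular pointed Hopf algebras over an algebraically closed
field of characteristic 0 by generators and relations. We give a
short proof of their theorem which quotes only Maschke's theorem and
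textbook facts on the coradical filtration. The relations are
instances of the commutation axiom for the $R$-form, and one identity
for skew derivations yields both the generators and the PBW type
basis. Neither connectedness nor algebraic closure is needed.

\vskip 10pt

\noindent{\bf 2020 MR Subject Classification} \ \ 16T05, 16T25
\end{abstract}

\maketitle

\section{introduction}

A coquasitriangular structure on a Hopf algebra amounts to a braiding
of its category of comodules. For finite-dimensional pointed Hopf
algebras in characteristic 0 this is a severe restriction. Huang and
Liu \cite[Theorem 6.4]{hl} proved that, over an algebraically closed
field, such a Hopf algebra with connected quiver is generated by
group-like and skew-primitive elements subject to relations of
Clifford type, and that it has a basis of ordered square-free
monomials.

Their proof embeds the associated graded Hopf algebra in a path
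coalgebra. Generation is deduced from a result of Andruskiewitsch,
Etingof and Gelaki \cite[Theorem 6.1]{aeg}, which rests on Deligne's
theorem on Tannakian categories. The presentation then comes from
quantum shuffles, the diamond lemma and the lifting theorem of
Andruskiewitsch and Schneider \cite[Theorem 5.5]{as1}. Bontea and
Nikshych \cite{bn} later classified the corresponding braided
categories, drawing on the same lifting theorem and on Angiono's
generation theorem for arbitrary abelian groups \cite{an}.

The most economical proof that we can assemble from the literature
stays within the lifting method. One writes the associated graded
Hopf algebra as the bosonization of a braided Hopf algebra. One
identifies the dual of the latter with a quantum linear space, in the
manner of \cite[Section 8]{aeg}, and returns by the duality criterion
\cite[Lemma 5.5]{as2}. Finally one applies the lifting theorem, which
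involves excluding skew-primitive elements of certain weights.

Our purpose is to give a proof that needs no braided Hopf algebras,
no generation theorem and no lifting theorem. It has two steps. First
we evaluate the commutation axiom of the $R$-form on group-like and
skew-primitive elements. This produces the relations in the Hopf
algebra itself, so there is nothing to lift, and it identifies the
structure constants as values of the $R$-form. Then we construct
skew derivations $\p_i$ of the associated graded Hopf algebra, one
for each skew-primitive generator $x_i,$ such that
\[ a=\p_i(ax_i)+\p_i(a)x_i. \]
This identity splits off the $x_i$ one at a time, and so proves
generation and linear independence together. The outcome is Theorem
\ref{main}, valid over any field of characteristic 0 and without
connectedness. Corollary \ref{conn} is the theorem of Huang and Liu
in its original form.

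The ingredients have precedents, and what we contribute is their
assembly into a short complete argument. Lemma \ref{even} is a graded
form of \cite[Lemma 3.1]{as1}, which goes back to Nichols \cite{n}.
Applying it to commutators in the dual, as in Lemma \ref{dual}, is
the one idea that we keep from the lifting method \cite{as2,aeg}.
Computations with the $R$-form like those of Proposition \ref{rel}
occur in \cite[Sections 3 and 5]{hl}; see also \cite{ge} for the
minimal triangular case, and \cite{bn}, where the conditions on the
weights in parts (1) and (2) appear in categorical form. Skew
derivations are due to Nichols \cite{n}. Their use to split off
factors is known for Nichols algebras \cite{gra,xi}, where generation
in degree one holds by definition. None of these results is assumed
below.

In all that follows $k$ is a field of characteristic 0. We write
$\D(a)=a_1 \otimes a_2$ for coproducts and follow \cite{mont} for
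generalities on Hopf algebras.

\section{coquasitriangular structures and the coradical filtration}

Here we fix notation and state the standard facts to be used.

\subsection{}
A coquasitriangular structure, or $R$-form, on a Hopf algebra $H$ is
a convolution-invertible linear map $\R: H \otimes H \To k$ with
\begin{gather}
\R(ab,c)=\R(a,c_1)\R(b,c_2), \qquad
\R(a,bc)=\R(a_1,c)\R(a_2,b), \label{mult} \\
b_1a_1\R(a_2,b_2)=\R(a_1,b_1)a_2b_2 \label{comm}
\end{gather}
for $a,b,c \in H.$ By \eqref{mult}, the invertible functionals
$\R(1,-)$ and $\R(-,1)$ are idempotent, so both equal $\e.$ Let $G$
be the group of group-like elements. Then $\R$ restricts to a
bicharacter $G \times G \To k^\times,$ and \eqref{comm} shows that
$G$ is abelian.

\subsection{}
Let $H$ be pointed. Its coradical filtration satisfies $H_{-1}=0,$
$H_0=kG$ and
\begin{equation}\label{filt}
H_m=\D^{-1}(H_0 \otimes H+H \otimes H_{m-1}), \qquad m \ge 0.
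\end{equation}
For $h \in G,$ the space of $(1,h)$-primitive elements is
\[ P_h=\{x \in H \mid \D(x)=x \otimes 1+h \otimes x\}. \]
It contains $1-h$ and is annihilated by $\e.$ We quote two facts.
\begin{enumerate}
\item[(F1)] The coradical filtration is a Hopf algebra filtration, so
$\gr H=\bigoplus_{m \ge 0}H_m/H_{m-1}$ is a graded Hopf algebra
\cite[5.2.2 and 5.2.8]{mont}.
\item[(F2)] If $P_h=k(1-h) \oplus V_h$ for each $h \in G,$ then
$H_1=kG \oplus \bigoplus_{g,h \in G}gV_h.$ This is the Taft--Wilson
theorem \cite[5.4.1]{mont}.
\end{enumerate}

\subsection{}\label{quiver}
The quiver of $H$ has vertex set $G$ and $\dim V_h$ arrows from $g$
to $gh.$ As in \cite{hl}, we call $H$ connected if this quiver is
connected. Equivalently, the elements $h$ with $V_h \ne 0$ generate
$G.$

\section{relations among skew-primitive elements}

In this section and the next, $(H,\R)$ is a finite-dimensional
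coquasitriangular pointed Hopf algebra, $G$ is its group of
group-like elements, and $A=\gr H=\bigoplus_m A(m).$ We begin by
finding the relations.

\subsection{}
The following lemma will be applied once to $A$ and once to its dual.

\begin{lemma}\label{even}
Let $y$ be a homogeneous element of degree $d>0$ in a
finite-dimensional graded Hopf algebra. If
$\D(y)=y \otimes u+v \otimes y,$ where $u,v$ are group-like elements
of degree 0 commuting with $y,$ then $y=0.$
\end{lemma}

\begin{proof}
Otherwise there is a largest $m \ge 1$ with $y^m \ne 0.$ Since
$y \otimes u$ and $v \otimes y$ commute, the binomial formula shows
that the component of $\D(y^{m+1})$ of bidegree $(d,md)$ is
$(m+1)\,yv^m \otimes uy^m \ne 0.$ But $y^{m+1}=0.$
\end{proof}

\subsection{}\label{choice}
The finite abelian group $G$ acts on $P_h$ by conjugation and fixes
$1-h.$ By Maschke's theorem we may choose the complements $V_h$ in
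(F2) to be $G$-stable. Choose a basis of each $V_h,$ and list all
these basis vectors as $x_1,\dots,x_n,$ with $x_i \in V_{g_i}.$ The
$g_i$ need not be distinct, and $n$ may be 0. By (F2), the classes of
the elements $gx_i$ $(g \in G,\ 1 \le i \le n)$ form a basis of
$A(1).$

\begin{proposition}\label{rel}
For all $g \in G$ and $1 \le i,j \le n,$ the following hold in $H.$
\begin{enumerate}
\item $x_ig=\R(g,g_i)gx_i$ and $\R(g,g_i)\R(g_i,g)=1.$
\item $\R(g_i,g_i)=-1.$
\item $x_jx_i-\R(g_i,g_j)x_ix_j=\R(x_i,x_j)(1-g_ig_j).$
\end{enumerate}
\end{proposition}

\begin{proof}
Take $(a,b)=(g,x_i)$ and $(a,b)=(x_i,g)$ in \eqref{comm}, and
multiply on the left by $g^{-1}.$ We obtain
\begin{align*}
g^{-1}x_ig-\R(g,g_i)x_i &= \R(g,x_i)(1-g_i), \\
x_i-\R(g_i,g)g^{-1}x_ig &= \R(x_i,g)(1-g_i).
\end{align*}
The left sides lie in $V_{g_i}$ and the right sides in $k(1-g_i),$ so
all four vanish. The vanishing of the left sides gives (1).

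In particular $\R(g_i,g_i)=\pm 1.$ If the value were 1, then $g_i$
would commute with $x_i,$ and the nonzero class of $x_i$ in $A(1)$
would contradict Lemma \ref{even}. This proves (2).

By (2) we have $g_i \ne 1,$ so the vanishing of the right sides gives
$\R(g,x_i)=\R(x_i,g)=0$ for all $g$ and $i.$ Hence \eqref{comm} for
$(a,b)=(x_i,x_j)$ reduces to
\[ x_jx_i+\R(x_i,x_j)g_jg_i=\R(x_i,x_j)1+\R(g_i,g_j)x_ix_j, \]
which is (3).
\end{proof}

\section{skew derivations and a pbw type basis}

We now construct a basis of $A.$ In this section $x_i$ denotes the
class of $x_i$ in $A(1),$ and $q_{ij}=\R(g_i,g_j).$ Thus $q_{ii}=-1$
and $q_{ij}q_{ji}=1.$

\subsection{}
The dual $A^*$ is a graded Hopf algebra whose component $A(m)^*$
consists of the functionals vanishing in all degrees other than $m.$
Define $\chi_i \in A(0)^*$ and $\xi_i \in A(1)^*$ by
\[ \chi_i(g)=\R(g,g_i), \qquad \xi_i(gx_j)=\delta_{ij}. \]
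Then $\chi_i$ is an algebra map, hence group-like in $A^*.$ Moreover
\begin{equation}\label{skew}
\xi_i(ab)=\xi_i(a)\chi_i(b)+\e(a)\xi_i(b), \quad \text{that is,} \quad
\D(\xi_i)=\xi_i \otimes \chi_i+\e \otimes \xi_i.
\end{equation}
Indeed, by degree it suffices to test the pairs $(a,b)=(g,hx_j)$ and
$(hx_j,g)$ with $g,h \in G.$ On the first both sides equal
$\delta_{ij},$ and on the second they equal $\delta_{ij}\chi_i(g)$ by
Proposition \ref{rel}(1).

Since $\D(gx_j)=gx_j \otimes g+gg_j \otimes gx_j,$ every
$f \in A(0)^*$ satisfies
\[ (\xi_if)(gx_j)=\delta_{ij}f(g), \qquad
   (f\xi_i)(gx_j)=\delta_{ij}f(gg_i). \]
Therefore the products $\xi_if$ span $A(1)^*,$ and
\begin{equation}\label{chixi}
\chi_j\xi_i=q_{ij}\xi_i\chi_j.
\end{equation}

\begin{lemma}\label{dual}
For all $i,j$ we have $\xi_i\xi_j=q_{ji}\xi_j\xi_i.$ In particular
$\xi_i^2=0.$
\end{lemma}

\begin{proof}
Put $\chi=\chi_i\chi_j=\chi_j\chi_i$ and
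$\eta=\xi_i\xi_j-q_{ji}\xi_j\xi_i.$ By \eqref{skew} and
\eqref{chixi},
\[ \D(\xi_i\xi_j)=\xi_i\xi_j \otimes \chi+\e \otimes \xi_i\xi_j+w_{ij},
\qquad
w_{ij}=q_{ji}\,\xi_i \otimes \xi_j\chi_i+\xi_j \otimes \xi_i\chi_j. \]
As $q_{ij}q_{ji}=1,$ we have $w_{ij}=q_{ji}w_{ji},$ and so
$\D(\eta)=\eta \otimes \chi+\e \otimes \eta.$ Also
$\chi\eta=q_{ii}q_{ij}q_{ji}q_{jj}\,\eta\chi=\eta\chi$ by
\eqref{chixi}. Lemma \ref{even}, applied to $A^*,$ gives $\eta=0.$
\end{proof}

\subsection{}
The algebra $A^*$ acts on $A$ from the right by
$a \leftharpoonup \phi=\phi(a_1)a_2.$ Put
$\p_i(a)=a \leftharpoonup \xi_i.$ These operators lower the degree by
one, and Lemma \ref{dual} gives
\begin{equation}\label{dd}
\p_j\p_i=q_{ji}\p_i\p_j, \qquad \p_i^2=0.
\end{equation}
Applying \eqref{skew} to the first factors of
$\D(ax_j)=a_1x_j \otimes a_2+a_1g_j \otimes a_2x_j,$ we get
\begin{equation}\label{dx}
\p_i(ax_j)=\delta_{ij}a+q_{ji}\p_i(a)x_j, \qquad a \in A.
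\end{equation}

\begin{lemma}\label{ker}
The common kernel of $\p_1,\dots,\p_n$ is $kG.$
\end{lemma}

\begin{proof}
The common kernel is graded and contains $A(0)=kG.$ Let $a$ be an
element of it of degree $m \ge 1,$ represented by $b \in H_m.$ Since
the $\xi_if$ span $A(1)^*,$ we have $a \leftharpoonup \phi=0$ for all
$\phi \in A(1)^*.$ So the component of $\D(a)$ in
$A(1) \otimes A(m-1)$ is zero. As
$\D(b) \in \sum_r H_r \otimes H_{m-r},$ this says that
$\D(b) \in H_0 \otimes H+H \otimes H_{m-2}.$ By \eqref{filt},
$b \in H_{m-1},$ that is, $a=0.$
\end{proof}

\subsection{}
Generation and linear independence now follow from one induction.

\begin{proposition}\label{pbw}
The monomials $gx_1^{\sigma_1} \cdots x_n^{\sigma_n},$ with $g \in G$
and $\sigma_i \in \{0,1\},$ form a basis of $A.$
\end{proposition}

\begin{proof}
Let $K_i=\bigcap_{j>i}\ker\p_j.$ Then $K_n=A,$ and $K_0=kG$ by Lemma
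\ref{ker}. For $1 \le i \le n$ we have $K_ix_i \subseteq K_i$ by
\eqref{dx}, and $\p_i(K_i) \subseteq K_{i-1}$ by \eqref{dd}. It is
enough to prove that the map
\[ K_{i-1} \oplus K_{i-1} \To K_i, \qquad (u,v) \longmapsto u+vx_i \]
is bijective. It is injective because $\p_i(u+vx_i)=v.$ It is
surjective because \eqref{dx} and $q_{ii}=-1$ give
\[ a=\p_i(ax_i)+\p_i(a)x_i, \]
and for $a \in K_i$ both $\p_i(ax_i)$ and $\p_i(a)$ lie in $K_{i-1}.$
\end{proof}

\section{the classification in characteristic 0}

It remains to combine Propositions \ref{rel} and \ref{pbw}.

\subsection{}
We first state the result with no assumption on the quiver.

\begin{theorem}\label{main}
Let $(H,\R)$ be a finite-dimensional coquasitriangular pointed Hopf
algebra over a field $k$ of characteristic 0. Its group $G$ of
group-like elements is abelian, and there are $g_1,\dots,g_n \in G$
and $(1,g_i)$-primitive elements $x_i$ such that the algebra $H$ is
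generated by $kG$ and $x_1,\dots,x_n$ with defining relations
\begin{gather}
x_ig=\R(g,g_i)gx_i \qquad (g \in G), \label{r1} \\
x_i^2=\tfrac12\R(x_i,x_i)(1-g_i^2), \label{r2} \\
x_jx_i-\R(g_i,g_j)x_ix_j=\R(x_i,x_j)(1-g_ig_j) \qquad (i \ne j).
\label{r3}
\end{gather}
The monomials $gx_1^{\sigma_1} \cdots x_n^{\sigma_n},$ with $g \in G$
and $\sigma_i \in \{0,1\},$ form a basis of $H.$ Furthermore
$\R(g_i,g_i)=-1$ and $\R(g,g_i)\R(g_i,g)=1$ for all $i$ and all
$g \in G.$
\end{theorem}

\begin{proof}
Take the $g_i$ and $x_i$ of Subsection \ref{choice}. The relations
and the last assertion are Proposition \ref{rel}, where \eqref{r2} is
the case $i=j$ of part (3). A monomial with $m$ factors $x_i$ lies in
$H_m.$ By Proposition \ref{pbw} the classes of the listed monomials
form a basis of $\gr H,$ so these monomials form a basis of $H.$

Let $U$ be the algebra with the stated presentation. In $U,$ relation
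\eqref{r1} moves group elements to the left. Modulo terms with fewer
factors $x_i,$ relation \eqref{r3} puts the $x_i$ in increasing order
and \eqref{r2} kills any word with a repeated factor. By induction on
the number of factors, the listed monomials span $U.$ The natural map
$U \To H$ carries this spanning family to a basis, so it is an
isomorphism.
\end{proof}

\subsection{}
In the connected case we recover \cite[Theorem 6.4]{hl}, with
explicit constants.

\begin{corollary}\label{conn}
Suppose in addition that $H$ is connected and $G \ne \{1\}.$ Then $G$
has generators $h_1,\dots,h_t,$ and there are $(1,h_i)$-primitive
elements $x_{i,i'}$ $(1 \le i' \le R_i),$ such that $H$ is presented
by the generators $h_i,$ $x_{i,i'},$ the relations of $G$ among the
$h_i,$ and
\begin{gather*}
x_{j,j'}h_i=\R(h_i,h_j)h_ix_{j,j'}, \qquad
x_{i,i'}^2=\mu_{i,i'}(1-h_i^2), \\
x_{j,j'}x_{i,i'}-\R(h_i,h_j)x_{i,i'}x_{j,j'}
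=\lambda_{i,i',j,j'}(1-h_ih_j) \qquad ((i,i') \ne (j,j')),
\end{gather*}
where $\mu_{i,i'}=\frac12\R(x_{i,i'},x_{i,i'})$ and
$\lambda_{i,i',j,j'}=\R(x_{i,i'},x_{j,j'}).$ A basis of $H$ is given
by the elements
\[ gx_{1,1}^{\sigma_{1,1}} \cdots x_{1,R_1}^{\sigma_{1,R_1}} \cdots
x_{t,1}^{\sigma_{t,1}} \cdots x_{t,R_t}^{\sigma_{t,R_t}},
\qquad g \in G, \quad \sigma_{i,i'} \in \{0,1\}. \]
\end{corollary}

\begin{proof}
Let $h_1,\dots,h_t$ be the distinct elements $h$ with $V_h \ne 0.$
They generate $G$ by Subsection \ref{quiver}. Let
$x_{i,1},\dots,x_{i,R_i}$ be the chosen basis of $V_{h_i},$ and list
the $x_{i,i'}$ lexicographically in Subsection \ref{choice}. Now
apply Theorem \ref{main}. Since each $\R(-,h_j)$ is a character of
$G,$ it suffices to impose \eqref{r1} for $g=h_1,\dots,h_t.$
\end{proof}

The generation statement \cite[Proposition 6.1]{hl} is likewise part
of Theorem \ref{main}. As in \cite{hl}, the result gives the
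structure of a given Hopf algebra and does not assert that every
choice of constants occurs. For the construction of these algebras
and of their $R$-forms, see \cite[Section 5]{as1} and \cite{bn}.

\begin{thebibliography}{99}

\bibitem{aeg} N. Andruskiewitsch, P. Etingof and S. Gelaki,
\emph{Triangular Hopf algebras with the Chevalley property}, Michigan
Math. J. 49 (2001), 277--298; arXiv:math/0008232.

\bibitem{as1} N. Andruskiewitsch and H.-J. Schneider, \emph{Lifting
of quantum linear spaces and pointed Hopf algebras of order $p^3$},
J. Algebra 209 (1998), 658--691; arXiv:math/9803058.

\bibitem{as2} N. Andruskiewitsch and H.-J. Schneider, \emph{Finite
quantum groups and Cartan matrices}, Adv. Math. 154 (2000), 1--45.

\bibitem{an} I. Angiono, \emph{On Nichols algebras of diagonal type},
J. Reine Angew. Math. 683 (2013), 189--251; arXiv:1104.0268.

\bibitem{bn} C.-G. Bontea and D. Nikshych, \emph{Pointed braided
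tensor categories}, arXiv:1701.00510.

\bibitem{ge} S. Gelaki, \emph{Some properties and examples of
triangular pointed Hopf algebras}, Math. Res. Lett. 6 (1999),
563--572; arXiv:math/9907106.

\bibitem{gra} M. Gra\~na, \emph{A freeness theorem for Nichols
algebras}, J. Algebra 231 (2000), 235--257.

\bibitem{hl} H.-L. Huang and G. Liu, \emph{On quiver-theoretic
description for quasitriangularity of Hopf algebras}, arXiv preprint,
October 2009.

\bibitem{mont} S. Montgomery, \emph{Hopf Algebras and Their Actions
on Rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc.,
Providence, RI, 1993.

\bibitem{n} W. D. Nichols, \emph{Bialgebras of type one}, Comm.
Algebra 6 (1978), 1521--1552.

\bibitem{xi} R. Xiong, \emph{A $q$-Weyl freeness principle for
Nichols algebras and pointed Hopf algebras of square-free dimension},
arXiv:2609.29853.

\end{thebibliography}

\end{document}
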